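# THE POISSON–DIRICHLET DISTRIBUTION UNDER GENERAL SELECTION FOR LARGE MUTATION RATE

Claude

*Autonomous unpublished manuscript*

We determine when selection can be detected from allele frequencies in the infinitely-many-alleles model as the mutation rate $\theta$ tends to infinity, without assuming reversibility. We first show that $PD(\theta)$ satisfies a logarithmic Sobolev inequality with the asymptotically sharp constant $4/\theta$. It follows that any selection whose fitness variance is $o(\theta)$ is invisible in total variation, and that any selection of size $o(\theta)$ leaves the large deviation principle unchanged. We then compute the equilibrium likelihood ratio, throughout the critical window, for general time-dependent viability selection. It is asymptotically a function of the homozygosity alone, and the model enters through one explicit number. This extends the theorem of Joyce, Krone and Kurtz beyond the symmetric model, proves Gillespie's neutrality conjecture for all schemes of small linear intensity that have no additive component, and shows that Watterson's test is asymptotically optimal.

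**1. Introduction.** Denote by
$$\nabla=\Big\{\mathbf p=(p_1,p_2,\ldots):p_1\ge p_2\ge\cdots\ge0,\ \sum_i p_i=1\Big\}$$
the set of ranked frequencies, and put $\phi_m(\mathbf p)=\sum_ip_i^m$. Take independent $Beta(1,\theta)$ variables $U_1,U_2,\ldots$ and set
$$\bar U_k=(1-U_1)\cdots(1-U_k),\qquad \pi_k=\bar U_{k-1}U_k,\qquad \bar U_0=1.\tag{1}$$
Ranking the GEM sequence $(\pi_k)$ gives Kingman's distribution $PD(\theta)$ [20], written $\Xi=\Xi_\theta$ below. It is the equilibrium law of allele frequencies at a neutral locus with scaled mutation rate $\theta$.

One would like to know when selection moves a large population visibly away from this law. The known answers concern symmetric selection, whose basic example has equilibrium proportional to $e^{\kappa\phi_2}\Xi$. Heterozygote advantage corresponds to $\kappa<0$. Gillespie [16] saw in simulations that this model looks neutral when $-\kappa$ and $\theta$ grow in proportion. Joyce, Krone and Kurtz [19] proved this and located the detection threshold at $|\kappa|\asymp\theta^{3/2}$. Dawson and Feng [5] proved that $\Xi_\theta$ satisfies a large deviation principle (LDP) with speed $\theta$ and rate function
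$$S(\mathbf p)=-\log\Big(1-\sum_ip_i\Big),$$
and that the rate function first changes at $|\kappa|\asymp\theta$. Refinements appear in [6, 13].

These arguments start from an explicit equilibrium density. No such density is available when fitnesses fluctuate in time or alleles interact asymmetrically, and we know of no earlier threshold theorem for those models. We prove three results.

The first is a logarithmic Sobolev inequality for $\Xi_\theta$ with constant $4/\theta$ (Theorem 3.1). Stannat [22] showed that the labeled model has no such inequality. Feng and Wang [15] proved one for a different diffusion, built from independent GEM coordinates. Feng, Sun, Wang and Xu [14] derived one for the unlabeled model from heat kernel estimates. We combine the tensorization idea of [15] with an identity for the Wright–Fisher gradient in GEM coordinates, and this yields the sharp constant.

The second result allows any selection at all (Theorem 4.2). If the mean variance in fitness is at most $v$, the equilibrium $\mu$ satisfies
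$$D(\mu\|\Xi)\le 4v/\theta,$$
where $D$ is relative entropy. If the variance never exceeds $v$, then $\sqrt{-\log\mu(A)}$ and $\sqrt{-\log\Xi(A)}$ differ by at most $2\sqrt{v/\theta}$ for every event $A$. The thresholds of [19] and [5] are instances of these two bounds. The underlying Fisher information estimate is of the type introduced by Bogachev and Röckner [2]. Related bounds on the information maintained by selection appear in [18].

The third and main result identifies the equilibrium for general viability selection (Theorem 6.1). Give each genotype its own fitness, possibly varying in time. Let $c(r)$ be the autocovariance of the additive effect of an allele, and let $\delta$ be a heterozygote advantage common to all alleles. Under condition (A) of Section 5,
$$\log\frac{d\mu}{d\Xi}=\kappa\Big(\phi_2-\frac1{\theta+1}\Big)-\frac{\kappa^2}{\theta^3}+o(1),\qquad \kappa=\theta\int_0^\infty e^{-\theta r/2}c(r)\,dr-\delta,\tag{2}$$
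in $\Xi$-probability. Thus the symmetric model describes the whole class. For fixed $\theta$ and weak selection, Watterson [25, 26] found that the homozygosity $\phi_2$ is the leading statistic both for heterosis and for deleterious alleles. Formula (2) holds for selection that grows with $\theta$, where the fitness variance may be as large as $\theta^{3/2}$ and the second result gives no control in total variation.

Section 2 collects known facts. Sections 3 and 4 contain the first two results. Section 5 computes the mean fitness of an allele given all the frequencies, and Section 6 deduces (2). Section 7 gives applications.

Formula (2) assumes that the fitness label of a mutant is independent of its parent's. Models with inherited labels, such as the shift models in [16], are covered only by Theorem 4.2.

**2. Preliminaries.** Throughout, $\theta\ge1$. Let $\bar\nabla$ be the closure of $\nabla$ in $[0,1]^\infty$, and let $\mathcal C$ be the algebra generated by $1,\phi_2,\phi_3,\ldots$. It is dense in $C(\bar\nabla)$. A *test function* is a smooth function of finitely many elements of $\mathcal C$. For $\mathbf p\in\nabla$ put
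$$\langle a,b\rangle=\sum_ip_ia_ib_i-\sum_ip_ia_i\sum_ip_ib_i,\qquad |a|^2=\langle a,a\rangle,\qquad \partial f=(\partial f/\partial p_i)_{i\geq1},$$
$$L=\frac12\sum_{i,j}p_i(\delta_{ij}-p_j)\frac{\partial^2}{\partial p_i\partial p_j}-\frac\theta2\sum_ip_i\frac{\partial}{\partial p_i}.$$
For test functions, $Lf$ and $\langle\partial f,\partial g\rangle$ extend continuously to $\bar\nabla$. Let $\mathcal D$ be the completion of $\mathcal C$ for the norm $(\int f^2+|\partial f|^2\,d\Xi)^{1/2}$. The Lipschitz chain rule holds in $\mathcal D$, and $\partial f=0$ a.e. on each level set of $f$ (see [3]).

THEOREM 2.1 (Ethier and Kurtz [10], Ethier [9]). *The operator $L$ generates a Feller semigroup $T_t$ on $\bar\nabla$ that preserves $\mathcal C$. It is symmetric in $L^2(\Xi)$, with Dirichlet form $\frac12\int|\partial f|^2d\Xi$ on $\mathcal D$. For $t>0$ and every $\mathbf p$, $T_t(\mathbf p,\cdot)\ll\Xi$. The spectral gap is $\theta+1$, so*
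$$\operatorname{Var}_\Xi(f)\le\frac1{2(\theta+1)}\int|\partial f|^2d\Xi.\tag{3}$$

THEOREM 2.2 (Griffiths [17]). *Under $\Xi_\theta$, $\theta^{3/2}(\phi_2-1/(\theta+1))$ converges weakly to $N(0,2)$.*

We use the Bakry–Émery criterion, tensorization, Herbst's argument and Gross's theorem as presented in [1], Chapter 5. We also use the entropy inequality
$$E^QF\le D(Q\|P)+\log E^Pe^F.$$

Let $\nu$ be Lebesgue measure on $[0,1]$. Under $\mathbb P$, let $X$ be the stationary neutral Fleming–Viot process with mutation to a $\nu$-distributed label at rate $\theta/2$. For bounded Borel $f$,
$$dX_t(f)=\frac\theta2(\nu-X_t)(f)\,dt+\int f(x)\,M(dt,dx).$$
Here $M$ is a continuous martingale measure with covariation $\langle f,g\rangle\,dt$, and the brackets denote covariance under $X_t$. The process $X$ is reversible, and its ranked atom sizes $\mathbf P(t)=(P_i(t))$ form the $L$-diffusion. Selection with a bounded predictable fitness $s_t(x)$ is introduced by Dawson's Girsanov density
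$$Z_t=\exp\Big\{\int_0^t\!\!\int s_u(x)\,M(du,dx)-\frac12\int_0^t|s_u|^2du\Big\}.\tag{4}$$
See [4, 11, 12] for these facts.

THEOREM 2.3 (Donnelly and Kurtz [7]). *On an extension of the probability space there is a process $Y$ with the following properties.*

(i) *$Y$ jumps at rate $\theta/2$ to an independent uniform point.*

(ii) *Given $Y$, $X$ is a Fleming–Viot process with parent independent mutation measure $\frac\theta2\nu+\delta_{Y_u}$. In particular, $M-(\delta_{Y_u}-X_u)\,du$ is a martingale measure in the joint filtration.*

(iii) *Given $(X_u)_{u\le t}$, the law of $Y_t$ is $X_t$.*

The process $Y$ is the type at the first level of the lookdown construction.

**3. A logarithmic Sobolev inequality.**

THEOREM 3.1. *For $f\in\mathcal D$,*
$$\operatorname{Ent}_\Xi(f^2)\le\frac4\theta\int|\partial f|^2d\Xi.\tag{5}$$
*The best constant $C(\theta)$ in this inequality satisfies $\theta C(\theta)\to4$.*

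PROOF. Under $u=\sin^2(y/2)$, the law $Beta(1,\theta)$ becomes a density on $(0,\pi)$ proportional to $\sin(y/2)\cos^{2\theta-1}(y/2)$. The second derivative of its negative logarithm is
$$\frac1{4\sin^2(y/2)}+\frac{2\theta-1}{4\cos^2(y/2)}\ge\frac\theta2.$$
The Bakry–Émery criterion and tensorization give, for bounded $F$ that is $C^1$ in each coordinate,
$$\operatorname{Ent}(F^2)\le\frac4\theta\sum_kE\Big[U_k(1-U_k)\Big(\frac{\partial F}{\partial U_k}\Big)^2\Big].\tag{6}$$

Take $f\in\mathcal C$ and $F=f(\pi_1,\pi_2,\ldots)$. Put $a_k=\partial f/\partial\pi_k$ and $\bar a_k=\bar U_k^{-1}\sum_{j>k}\pi_ja_j$. By (1),
$$\partial F/\partial U_k=\bar U_{k-1}(a_k-\bar a_k).$$
Fix $(\pi_k)$ and let $J$ be an index with this law. The $k$th increment of the martingale $E[a_J\mid J\wedge(k+1)]$ has second moment $\bar U_{k-1}U_k(1-U_k)(a_k-\bar a_k)^2$. Hence
$$|\partial f|^2=\operatorname{Var}(a_J)=\sum_k\frac{U_k(1-U_k)}{\bar U_{k-1}}\Big(\frac{\partial F}{\partial U_k}\Big)^2.$$
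Since $\bar U_{k-1}\le1$, (6) implies (5) on $\mathcal C$, and then on $\mathcal D$.

For sharpness take $f=(\phi_2+1/\theta)^{1/4}$. Then $\int f\,d\Xi\to0$, and $|\partial f|^2\le1/4$ because $\phi_3\le\phi_2^{3/2}$. For $0<m<1$, Herbst's argument gives
$$(1-m)^\theta=P\{U_1\ge m\}\le\Xi\{f\ge\sqrt m\}\le\exp\{-(4m-o(1))/C(\theta)\}.$$
Thus $\liminf\theta C(\theta)\ge4m/\log\frac1{1-m}$. Let $m\to0$. □

By Gross's theorem, (5) implies
$$\|T_{3/\theta}f\|_{L^4(\Xi)}\le\|f\|_{L^2(\Xi)}.\tag{7}$$

**4. Arbitrary selection.** Suppose the $i$th allele has fitness $s_i(t)$ at time $t$. This means that
$$f(\mathbf P(t))-\int_0^t\big(Lf+\langle s,\partial f\rangle\big)\,du$$
is a martingale for each $f\in\mathcal C$. The sequence $s(t)$ may depend on the labels, the past and a random environment in any progressively measurable way. The variance in fitness is $|s(t)|^2$.

An *equilibrium* is a weak limit point, as $t\to\infty$, of the time averages of the laws of $\mathbf P(u)$, $u\le t$. Stationary laws are included. If $E|s(t)|^2\le v$ for all $t$, the Cauchy–Schwarz inequality shows that every equilibrium $\mu$ satisfies
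$$\Big|\int Lf\,d\mu\Big|\le\sqrt v\,\|\partial f\|_\mu,\qquad\text{where }\|a\|_\mu^2=\int|a|^2d\mu.\tag{8}$$
If $|s(t)|^2\le v$ almost surely, then
$$\Big|\int Lf\,d\mu\Big|\le\sqrt v\int|\partial f|\,d\mu.\tag{9}$$
Both inequalities extend from $\mathcal C$ to all test functions. We use nothing else about $\mu$ in this section.

LEMMA 4.1. *Assume (8). Then $\mu=\psi^2\Xi$ with $0\le\psi\in\mathcal D$. With $\xi=\partial\psi/\psi$,*
$$\int Lf\,d\mu=-\int\langle\xi,\partial f\rangle\,d\mu\qquad(f\in\mathcal C).\tag{10}$$
*For every bounded Borel $k$, the field $k(\psi)\xi$ lies in the $\|\cdot\|_\mu$-closure $\mathcal G$ of $\{\partial f:f\in\mathcal C\}$.*

PROOF. We follow the approach of Donsker and Varadhan [8]. Let $u\in\mathcal C$ be strictly positive and put $f_r=\log T_ru$. Then $df_r/dr=Lf_r+\frac12|\partial f_r|^2$. By (8) and the inequality $\sqrt v\,x\le v+x^2/4$,
$$\int\log\frac u{T_tu}\,d\mu+\frac14\int_0^t\|\partial f_r\|_\mu^2\,dr\le tv.\tag{11}$$
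By bounded pointwise limits, the first integral is at most $tv$ for every Borel $u$ bounded away from $0$ and $\infty$. If $\Xi(A)=0$, the choice $u=1+n1_A$ gives $\mu(A)\log(1+n)\le tv$ for all $n$. So $\mu=\psi^2\Xi$ for some $\psi\ge0$.

Fix $0<a<b$ and take $u=(\psi\vee a)\wedge b$. Both $u$ and $\psi^2/u-u$ are nondecreasing functions of $\psi$. The symmetry of $T_t$ therefore gives $\int(\psi^2/u-u)(u-T_tu)\,d\Xi\ge0$. Consequently
$$0\le\int u(u-T_tu)\,d\Xi\le\int\Big(1-\frac{T_tu}u\Big)d\mu\le\int\log\frac u{T_tu}\,d\mu\le tv.\tag{12}$$
Thus $u\in\mathcal D$ and $\int|\partial u|^2d\Xi\le2v$. Letting $a\to0$ and $b\to\infty$ shows that $\psi\in\mathcal D$. Identity (10) is integration by parts when $\psi\in\mathcal C$, and it extends to $\mathcal D$ by continuity.

Choose $u_n\in\mathcal C$ with values in $[a/2,2b]$ and $u_n\to u$ in $L^2(\Xi)$. By (11) and the lower bound in (12), for each $t$ and all large $n$ there is $r\in[t/2,t]$ with
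$$\|\partial\log T_ru_n\|_\mu^2\le8(v+1).$$
As $n\to\infty$ and then $t\to0$, these functions $T_ru_n$ converge to $u$ in $\mathcal D$. Along a subsequence their logarithmic gradients converge a.e. to $1_{\{a<\psi<b\}}\xi$. Being bounded in $\|\cdot\|_\mu$, they also converge weakly. Hence $1_{\{a<\psi<b\}}\xi\in\mathcal G$, and a monotone class argument gives the last assertion. □

THEOREM 4.2. (i) *Under (8),*
$$D(\mu\|\Xi)\le\frac{4v}\theta,\qquad \|\mu-\Xi\|:=\sup_A|\mu(A)-\Xi(A)|\le\sqrt{\frac v{2(\theta+1)}}.$$

(ii) *Under (9), $\mu$ and $\Xi$ are equivalent, and whenever $\Xi(A)>0$,*
$$\Big|\sqrt{-\log\mu(A)}-\sqrt{-\log\Xi(A)}\Big|\le2\sqrt{v/\theta}.$$

PROOF. (i) Since $\xi\in\mathcal G$, (8) and (10) give $\int|\partial\psi|^2d\Xi=\|\xi\|_\mu^2\le v$. Apply (5) to $\psi$ for the first bound. For the second, apply (3) and the Hellinger bound $\|\mu-\Xi\|^2\le1-(\int\psi\,d\Xi)^2$.

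(ii) For bounded $k\ge0$, apply (9) and (10) to a sequence of gradients converging to $k(\psi)\xi$. After the Cauchy–Schwarz inequality this gives
$$\int k(\psi)|\xi|^2d\mu\le v\int k(\psi)\,d\mu.$$
Put $f=2\log((\psi\vee a)\wedge b)$ and take $k(\psi)=1_{\{a<\psi<b\}}\psi^{2\lambda-2}$. We obtain
$$\int e^{\lambda f}|\partial f|^2d\Xi\le4v\int e^{\lambda f}d\Xi\qquad(\lambda\in\mathbb R).$$
By (5), the function $\lambda^{-1}\log\int e^{\lambda f}d\Xi$, extended continuously at $0$, has derivative in $[0,h]$, where $h=4v/\theta$. Its value at $1$ tends to $0$ as $a\to0$ and $b\to\infty$. For $\rho=\psi^2$, Fatou's lemma now gives
$$\int\rho^\lambda d\Xi\le e^{h\lambda(\lambda-1)}\qquad(\lambda>1\text{ or }\lambda<0).$$
In particular $\rho>0$ a.e.

By Hölder's inequality, $\mu(A)\le\Xi(A)^{1-1/\lambda}e^{h(\lambda-1)}$ for $\lambda>1$. If $x=-\log\Xi(A)>h>0$, the choice $\lambda=\sqrt{x/h}$ yields $-\log\mu(A)\ge(\sqrt x-\sqrt h)^2$. If $x\le h$, this half of the claim is trivial. Since $\int\rho^{-\lambda}d\mu=\int\rho^{1-\lambda}d\Xi$ obeys the same moment bound, the roles of $\mu$ and $\Xi$ can be exchanged. □

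COROLLARY 4.1. *If (8) holds with $v=o(\theta)$, then $\|\mu_\theta-\Xi_\theta\|\to0$. If (9) holds with $v=o(\theta^2)$, then $\mu_\theta$ satisfies the LDP with speed $\theta$ and rate function $S$.*

The second statement combines Theorem 4.2(ii) with the LDP of [5].

REMARK. Neither scale can be improved. Heterozygote advantage is $s_i=-\delta p_i$. With $\delta=\theta^{3/2}$ it has mean fitness variance $O(\theta)$ and is detectable [19]. With $\delta=\theta$ it satisfies (9) with $v=\theta^2$ and changes the rate function [5]. The constant $4$ in (i) is also optimal, because for $s=\partial f$ and $\mu\propto e^{2f}\Xi$ the entropy bound is exactly (5) for $e^f$.

**5. Some estimates for viability selection.**

5.1. *The model.* Let $w_t(x,y)$ be a Borel function with $|w|\le W$, and let $\delta\ge0$. We do not assume that $w_t$ is symmetric. The fitness of the allele with label $x$ is
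$$s_t(x)=\int w_t(x,y)\,X_t(dy)-\delta X_t(\{x\}).$$
Up to a term that does not depend on $x$, this equals $g_t(x)+e_t(x)-\delta X_t(\{x\})$, where
$$g_t(x)=\int w_t(x,y)\,dy-\iint w_t\,d\nu\,d\nu,\qquad e_t(x)=\int w_t(x,y)\,(X_t-\nu)(dy).$$
We call $g$ the *additive component* and put $\sigma=\sup|g|$. All parameters may depend on $\theta$. We assume the following.

**(A)** *There is a continuous function $c$ with $\int g_tg_u\,d\nu=c(|t-u|)$. For a fixed constant $B$,*
$$W\le\theta/50,\qquad\sigma^2+\delta\le B\theta^{3/2},\qquad W\sigma=o(\theta^{7/4}).$$

Define $\kappa$ by (2), so that $|\kappa|\le2B\theta^{3/2}$. Put
$$\omega=\sqrt\theta+W\sigma/\theta=o(\theta^{3/4}),\qquad\tau=\theta^{-1}\log^2\theta.$$
The population starts from neutral equilibrium, so its law up to time $t$ is $\mathbb Q=Z_t\mathbb P$, with $Z_t$ as in (4). Let $\mu^t$ be the law of $\mathbf P(t)$ under $\mathbb Q$.

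Take $Y$ from Theorem 2.3. Let $Y'$ be a spare label, drawn independently from $\nu$ at time $0$ and at each jump of $Y$. Put
$$p_u=X_u(\{Y_u\}),\qquad A_u=s_u(Y_u)-X_u(s_u)\le2W+\delta\phi_2(\mathbf P(u)).$$
Under $Z_u\mathbb P$, given $X$ up to time $u$, the pair $(Y_u,Y_u')$ has law $X_u\otimes\nu$.

For an adapted process $V$, the notation $V=O(a)$ means that, for each $n$ and all large $\theta$,
$$\sup_u\mathbb E[Z_u|V_u|^n]\le C_na^n.$$
We use the same notation for variables at a fixed time $t$. Such bounds multiply, by Hölder's inequality. A probability is *negligible* if it is at most $C_n\theta^{-n}$ for every $n$. Constants depend only on $B$ and on the moment considered.

5.2. *Moment bounds.* Fix $t\ge\tau$. Put $t_0=t-\tau$ and
$$G=\{P_1(u)\le\tau\text{ for all }u\in[t_0,t]\}.$$

LEMMA 5.1. *For all $u$ and $m\ge2$, $\int\phi_m\,d\mu^u\le(m-1)!\,(2/\theta)^{m-1}$. Hence $p=O(1/\theta)$ and $\phi_2=O(1/\theta)$. Moreover, $\mathbb Q(G^c)$ is negligible.*

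PROOF. The drift of $\phi_m$ is
$$\binom m2\phi_{m-1}-\frac{m(m-1+\theta)}2\phi_m+m\langle s,(p_i^{m-1})\rangle.$$
The covariance of $(p_i)$ and $(p_i^{m-1})$ is nonnegative, so the last term is at most $2mW\phi_m$. The drift is therefore at most $\binom m2\phi_{m-1}-\frac{m\theta}4\phi_m$. The asserted bound holds under $\Xi$, and it follows for all $u$ by induction on $m$, starting from $\phi_1=1$. The $n$th moments of $p$ and of $\phi_2$ are at most the mean of $\phi_{n+1}$.

Take $m=\lceil\log\theta\rceil$. The process $\phi_m(\mathbf P(u))+\binom m2\mathbb E^{\mathbb Q}[\int_u^t\phi_{m-1}\mid\mathcal F_u]$ is a nonnegative supermartingale, where $\mathcal F$ is the filtration of $X$. Since $P_1^m\le\phi_m$, the maximal inequality gives
$$\mathbb Q(G^c)\le\tau^{-m}\theta^2\,m!\,(2/\theta)^m\le\theta^2(2m/\log^2\theta)^m.\qquad\square$$

LEMMA 5.2. *The processes $e(Y)$ and $e(Y')$ are $O(\omega)$. The processes $A$ and $|s|$ are $O(\theta^{3/4})$.*

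PROOF. Fix an even $n$ and a time $t'$. Put
$$d_u(x)=\int w_{t'}(x,y)\,(X_u-\nu)(dy),\qquad z(u)=\mathbb E^{\mathbb Q}(X_u+\nu)(d_u^n).$$
By Itô's formula, the drift of $X_u(d_u^n)$ is at most
$$\frac\theta2(\nu-X_u)(d_u^n)+\Big(2W+\delta\phi_2-\frac{n\theta}2\Big)X_u(d_u^n)+nW(|s_u|+2)X_u(|d_u|^{n-1})+\binom n2W^2X_u(d_u^{n-2}).$$
The drift of $\nu(d_u^n)$ is at most
$$-\frac{n\theta}2\nu(d_u^n)+nW|s_u|\,\nu(|d_u|^{n-1})+\binom n2W^2\nu(d_u^{n-2}).$$
We have $|d_u|\le\theta$, and $2W+\delta\phi_2\le\theta/4$ outside an event of negligible probability. Let $\bar s=\sup_u(\mathbb E^{\mathbb Q}|s_u|^n)^{1/n}$, which is finite. Hölder's inequality gives
$$z'\le-\frac{n\theta}4z+2nW(\bar s+2)z^{1-1/n}+n^2W^2z^{1-2/n}+1.$$
The right side is negative when $z^{1/n}$ exceeds
$$\zeta=24W(\bar s+2)/\theta+W\sqrt{12n/\theta}+1.$$
The same differential inequality holds under $\mathbb P$, where $z$ is constant. So $z(0)\le\zeta^n$, and hence $z(t')\le\zeta^n$.

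As $d_{t'}=e_{t'}$, this bounds the $n$th moments of $e(Y)$ and $e(Y')$ by $\zeta^n$. Lemma 5.1 then gives $\bar s\le\sigma+\zeta+C\sqrt\theta$. Since $24W/\theta\le1/2$, we can solve for $\zeta$ and obtain $\zeta\le C\omega$. The bounds for $A$ and $|s|$ follow. □

LEMMA 5.3. *For all $u$, $D(\mu^u\|\Xi)\le C\sqrt\theta$.*

PROOF. Let $a=3/\theta$ and $v=\sup_u\mathbb E^{\mathbb Q}|s_u|^2\le C\theta^{3/2}$. Switching selection off during $[u,u+a]$ costs relative entropy at most $av/2$. For bounded $F$, two uses of the entropy inequality and then (7) give
$$\frac12\int F\,d\mu^{u+a}\le\frac{av}2+\int\log T_ae^{F/2}\,d\mu^u\le\frac{av}2+\frac14D(\mu^u\|\Xi)+\frac12\log\int e^Fd\Xi.$$
Thus $D(\mu^{u+a}\|\Xi)\le av+\frac12D(\mu^u\|\Xi)$. For $u\le a$ the entropy is at most $av/2$. So it never exceeds $2av$. □

For $u\in[t_0,t]$, let $\alpha(u)$ be the last jump time of $Y$ in $(t_0,u]$, or $t_0$ if there is none. For bounded predictable $k_r(x)$ and $\beta_r$, define
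$$R_u(k,\beta)=\int_{\alpha(u)}^u\!\int k_r(x)\,M(dr,dx)+\int_{\alpha(u)}^u\beta_r\,dr.$$

LEMMA 5.4. *Suppose that*
$$|k|=O(a/\sqrt\theta),\qquad\beta+k(Y)-X(k)+\langle k,s\rangle=O(a).$$
*Then $R_t(k,\beta)1_G=O(a/\theta)$. Also, $\mathbb Q(G\cap\{\alpha(t)=t_0\})$ is negligible.*

PROOF. Let $n$ be even. The process $R$ is reset to zero at rate $\theta/2$. By Theorem 2.3(ii), the $\mathbb P$-drift of $ZR^n$ is
$$Z\Big[\Big(A-\frac\theta2\Big)R^n+nR^{n-1}\big(\beta+k(Y)-X(k)+\langle k,s\rangle\big)+\binom n2R^{n-2}|k|^2\Big].$$
While $P_1\le\tau$, we have $A\le2W+\delta\tau\le\theta/4$. Put $z(u)=\mathbb E[Z_uR_u^n;\,P_1\le\tau\text{ on }[t_0,u]]$. Then $z(t_0)=0$ and
$$dz\le\Big(-\frac\theta4z+Caz^{1-1/n}+\frac{Ca^2}\theta z^{1-2/n}\Big)du.$$
Hence $z^{1/n}\le Ca/\theta$. Replacing $R^n$ by the indicator that $Y$ has not jumped since $t_0$ bounds the last probability by $e^{-\theta\tau/4}$. □

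5.3. *The mean fitness given the frequencies.* Let $x_i$ be the label of the $i$th largest atom of $X_t$, and write $P_i=P_i(t)$.

PROPOSITION 5.5. *Let $b_i=\mathbb E^{\mathbb Q}[s_t(x_i)\mid\mathbf P(t)]$. Uniformly in $t\ge\tau$,*
$$\mathbb E^{\mathbb Q}|b-\kappa\mathbf P(t)|^2\le C\varepsilon^2\theta,\qquad\varepsilon:=\omega\theta^{-3/4}+\theta^{-1/4}\log^4\theta\longrightarrow0.$$

The proof has three steps. We exchange the label of a sampled allele with the spare label, as in Stein's method of exchangeable pairs [23]. We then expand the resulting likelihood ratio, which expresses the mean fitness of the allele through its past growth. Finally we average over that past by reversing time.

PROOF. *Step 1: Exchanging labels.* Write $y=Y_t$, $y'=Y'_t$ and $\alpha=\alpha(t)$. Let $I$ be the index with $x_I=y$, and let $\mathcal I$ be the $\sigma$-field generated by $\mathbf P(t)$ and $I$.

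On $\{\alpha>t_0\}$, neither $y$ nor $y'$ is an atom of $X$ before time $\alpha$. Transpose the two points $y$ and $y'$ in the whole path of $(X,Y,Y')$, and call the new population $X'$. By Theorem 2.3(ii), this map preserves $\mathbb P$ on $\{\alpha>t_0\}$. It also leaves $\mathbf P(t)$, $I$, $\alpha$ and $G$ unchanged. Put $\Lambda=Z_t(X')/Z_t(X)$.

Let $\Delta_u(x)$ be the change in the fitness of the allele labeled $x$ when the label $Y_u$ is replaced by $Y_u'$. By (4), on $\{\alpha>t_0\}$,
$$\log\Lambda=R_t(\Delta,\beta),\qquad\beta=-\langle\Delta,s\rangle-\tfrac12|\Delta|^2.$$
Write $\Delta=k^0+k^1$, where
$$k_u^0(x)=\big(g_u(Y_u')-g_u(Y_u)\big)1_{\{x=Y_u\}}.$$
Then $k^1_u(x)$ differs from $(e_u(Y_u')-e_u(Y_u))1_{\{x=Y_u\}}$ by at most $2Wp_u=O(1)$. By Lemmas 5.1 and 5.2,
$$|k^0|=O(\theta^{1/4}),\qquad\langle k^0,s\rangle=k^0(Y)\,pA=O(\theta^{1/2}),\qquad|k^1|=O(\omega/\sqrt\theta).$$
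It follows that
$$k^0(Y)-X(k^0)+\langle k^0,s\rangle=O(\theta^{3/4}),$$
$$\beta+k^1(Y)-X(k^1)+\langle k^1,s\rangle=k^1(Y)-X(k^1)-\langle k^0,s\rangle-\tfrac12|\Delta|^2=O(\omega).$$
Put $R^0=R_t(k^0,0)$ and $R^1=R_t(k^1,\beta)$. Lemma 5.4 gives
$$R^01_G=O(\theta^{-1/4}),\qquad R^11_G=O(\omega/\theta).\tag{13}$$
Therefore the event
$$H=G\cap\{\alpha>t_0\}\cap\{|\log\Lambda|\le1\}$$
has a complement of negligible $\mathbb Q$-probability. It is invariant under the transposition.

The quantity $F_0=\iint w_t(x,z)\,dx\,(X_t-p_t\delta_y)(dz)$ is also invariant. Set
$$F=\int w_t(y,z)\,X_t(dz)-F_0,\qquad F'=\int w_t(y',z)\,X_t'(dz)-F_0.$$
The transposition exchanges $F$ and $F'$. This yields the exact identity
$$\mathbb E^{\mathbb Q}[F1_H\mid\mathcal I]=\mathbb E^{\mathbb Q}[F'\Lambda1_H\mid\mathcal I].\tag{14}$$

*Step 2: Expansion.* Write $\approx$ for equality up to an error whose $L^2(\mathbb Q)$-norm is at most $C\omega\theta^{-1/4}$. Note that $\omega\theta^{-1/4}\ge\theta^{1/4}$. We have
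$$F'=g_t(y')+e_t(y')-\nu(e_t)+O(1).\tag{15}$$
On $H$, $|\Lambda-1-R^0-R^1|\le(R^0+R^1)^2$. By (13), (15) and Lemma 5.2,
$$F'\Lambda1_H\approx F'+g_t(y')R^01_G.$$

Now average over $y'$, which under $\mathbb Q$ is uniform and independent of $(X,Y)$. By (15), the average of $F'$ is $O(1)$. Since $\nu(g_t)=0$, the stochastic Fubini theorem shows that the average of $g_t(y')R^0$ is $\int_\alpha^tc(t-u)\,M(du,\{y\})$. This equals $\ell_I$, where
$$\ell_i=\int_{t_0}^tc(t-u)\Big(dX_u(\{x_i\})+\frac\theta2X_u(\{x_i\})\,du\Big).$$
Because $c$ is deterministic and continuous, this integral is a limit in probability of Riemann sums. It has the same value in either direction of time.

From (14) we get $\mathbb E^{\mathbb Q}[F\mid\mathcal I]\approx\mathbb E^{\mathbb Q}[\ell_I1_G\mid\mathcal I]$. Given the path of $X$, the index $I$ has law $\mathbf P(t)$. Also, $F_0$ is within $Wp_t=O(1)$ of a quantity depending only on $X_t$. Hence there is a function $b_0$ of $\mathbf P(t)$, independent of $i$, such that
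$$\mathbb E^{\mathbb Q}\sum_iP_i\Big(b_i+\delta P_i-b_0-\mathbb E^{\mathbb Q}[\ell_i1_G\mid\mathbf P(t)]\Big)^2\le C\omega^2\theta^{-1/2}.\tag{16}$$

*Step 3: Time reversal.* Put $q_i(r)=X_{t-r}(\{x_i\})$ for $0\le r\le\tau$. Under $\mathbb P$, reversibility gives
$$dq_i=-\frac\theta2q_i\,dr+dM_i^*,$$
where the $M_i^*$ are martingales in reversed time with covariations $q_i(\delta_{ij}-q_j)\,dr$. Therefore
$$\ell_i=\theta\int_0^\tau cq_i\,dr-\int_0^\tau c\,dM_i^*.$$
Let $K(r)=\theta\int_r^\tau e^{-\theta(r'-r)/2}c(r')\,dr'$. Then $d(Kq_i)=-\theta cq_i\,dr+K\,dM_i^*$, so
$$\ell_i-K(0)P_i=\int_0^\tau(K-c)\,dM_i^*,\qquad|K-c|\le3\sigma^2.\tag{17}$$

Let $h$ be a finitely supported $\mathbf P(t)$-measurable sequence with $\sum_iP_ih_i^2\le1$. Define
$$J=\sum_iP_ih_i1_{\{P_i\le\tau\}}\int_0^\tau(K-c)1_{\{q_i\le\tau\}}\,dM_i^*.$$
Its quadratic variation is at most $9\sigma^4\tau^3$. Hence $\mathbb E\exp\{J^2/(36\sigma^4\tau^3)\}\le\sqrt2$. (If $\sigma=0$, then $J=0$.)

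The variable $J$ is measurable for the $\sigma$-field $\mathcal U$ generated by the $q_i$. Consider the process that draws $\mathbf P(t_0)$ from $\Xi$, draws the labels from their conditional law under $\mathbb Q$, and then evolves neutrally. Neutral evolution commutes with $\nu$-preserving relabelings, so this process agrees with $\mathbb P$ on $\mathcal U$. The chain rule for entropy and Lemmas 5.2 and 5.3 give
$$D(\mathbb Q|_{\mathcal U}\,\|\,\mathbb P|_{\mathcal U})\le D(\mu^{t_0}\|\Xi)+\frac12\int_{t_0}^t\mathbb E^{\mathbb Q}|s_u|^2du\le C\tau\theta^{3/2}.$$
By the entropy inequality,
$$\mathbb E^{\mathbb Q}J^2\le C\sigma^4\tau^4\theta^{3/2}\le C\theta^{1/2}\log^8\theta.$$

Put $\eta_i=\mathbb E^{\mathbb Q}[(\ell_i-K(0)P_i)1_G\mid\mathbf P(t)]$. Choose $h$ to be the normalization of $(\eta_i1_{\{i\le n\}})$. All indicators in $J$ equal one on $G$, so (17) gives
$$\sum_{i\le n}P_i\eta_i^2=\big(\mathbb E^{\mathbb Q}[J1_G\mid\mathbf P(t)]\big)^2.$$
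Letting $n\to\infty$, we find $\mathbb E^{\mathbb Q}\sum_iP_i\eta_i^2\le C\theta^{1/2}\log^8\theta$.

Finally, $\mathbb Q(G^c)$ is negligible, and $|K(0)-\delta-\kappa|\le2\sigma^2e^{-\theta\tau/2}$. Combine these bounds with (16), noting that $b_0$ does not affect a variance. □

**6. The likelihood ratio.**

THEOREM 6.1. *Assume (A), and for each $\theta$ let $\mu_\theta$ be any equilibrium of the model of Section 5. Then $\mu_\theta$ has a density $\rho_\theta$ with respect to $\Xi_\theta$. These densities are uniformly integrable, and in $\Xi_\theta$-probability*
$$\log\rho_\theta-\kappa\Big(\phi_2-\frac1{\theta+1}\Big)+\frac{\kappa^2}{\theta^3}\longrightarrow0.$$

PROOF. Write $\mu=\mu_\theta$. Proposition 5.5 and time averaging give, for $f\in\mathcal C$,
$$\Big|\int\big(Lf+\kappa\langle\mathbf p,\partial f\rangle\big)d\mu\Big|\le C\varepsilon\sqrt\theta\,\|\partial f\|_\mu.\tag{18}$$
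By Lemma 5.1, $\int\phi_3\,d\mu\le8/\theta^2$. Since $|\mathbf p|^2\le\phi_3$, (8) holds with $v\le C\theta$. By Theorem 4.2, $D(\mu\|\Xi)\le C$, which proves uniform integrability.

Take $\psi$ and $\xi$ from Lemma 4.1. As $\mathbf p=\frac12\partial\phi_2$, the field $\xi-\kappa\mathbf p$ lies in $\mathcal G$. So (10) and (18) imply
$$\int|\partial\psi-\kappa\psi\mathbf p|^2d\Xi=\|\xi-\kappa\mathbf p\|_\mu^2\le C\varepsilon^2\theta.\tag{19}$$

Put $V=\kappa(\phi_2-1/(\theta+1))$. It is centered under $\Xi$, and its variance is bounded by (3). For $R>0$, choose a smooth $\chi$ with $\chi(x)=x$ on $[-R,R]$, $0\le\chi'\le1$ and $|\chi|\le R+1$. Define
$$\Psi=\frac\psi{\psi+e^{V/2}},\qquad\Psi_R=\frac\psi{\psi+e^{\chi(V)/2}}.$$
The chain rule gives
$$|\partial\Psi_R|\le e^{(R+1)/2}|\partial\psi-\kappa\psi\mathbf p|+\tfrac14|\kappa|\,|\mathbf p|\,1_{\{|V|>R\}}.$$
We have $\int|\mathbf p|^4d\Xi\le\int\phi_5\,d\Xi\le24\theta^{-4}$ and $\Xi\{|V|>R\}\le C/R^2$. By (3) and (19),
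$$\operatorname{Var}_\Xi(\Psi_R)\le Ce^R\varepsilon^2+C/R.$$
The functions $\Psi$ and $\Psi_R$ take values in $[0,1]$ and agree on $\{|V|\le R\}$. Letting $\theta\to\infty$ and then $R\to\infty$ shows that $\operatorname{Var}_\Xi(\Psi)\to0$.

Every sequence of values of $\theta$ has a subsequence along which $\kappa\theta^{-3/2}\to a$ and $\int\Psi\,d\Xi$ converges. Along it,
$$\rho_\theta e^{-V}=\big(\Psi/(1-\Psi)\big)^2$$
converges in probability to a constant $\lambda$. This constant is finite because $\rho_\theta$ and $V$ are tight. By Theorem 2.2, $\rho_\theta$ converges weakly to $\lambda e^N$, where $N$ has law $N(0,2a^2)$. Uniform integrability gives $1=\lambda e^{a^2}$. Thus $\log\rho_\theta-V+a^2\to0$ in probability along the subsequence, which proves the theorem. □

**7. Applications.** Let $\Phi$ be the standard normal distribution function. Theorems 2.2 and 6.1 show that testing neutrality is asymptotically a Gaussian shift problem, with shift $\sqrt2\,\kappa\theta^{-3/2}$. Uniform integrability and the Neyman–Pearson lemma give the following.

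COROLLARY 7.1. *Assume (A) and $\kappa\theta^{-3/2}\to a$.*

(i) *We have $\|\mu_\theta-\Xi_\theta\|\to2\Phi(|a|/\sqrt2)-1$. In particular, selection is undetectable if and only if $a=0$.*

(ii) *For any two models with the same $a$, the total variation distance between their equilibria tends to zero.*

(iii) *If $a\ne0$, the test that rejects neutrality for large values of $\operatorname{sgn}(a)\phi_2$ is asymptotically most powerful. At level $1-\Phi(z)$ its power tends to $\Phi(\sqrt2|a|-z)$.*

The choice $w=0$ is the model of [19]. We close with three other cases.

*Gillespie's scaling.* If $g=0$, then $c=0$ and $\kappa=-\delta$. This gives a general form of his conjecture.

COROLLARY 7.2. *Let $|w|\le\theta/50$ and $\delta=o(\theta^{3/2})$. Suppose that $\int w_t(x,y)\,dy$ does not depend on $x$. Then $\|\mu_\theta-\Xi_\theta\|\to0$.*

Such schemes may be asymmetric and may vary in time in any measurable way. Some bound on $W/\theta$ is necessary. The homozygote advantage $w=\gamma\theta1_{\{x=y\}}$ has $g=0$, but for large $\gamma$ it produces an allele of macroscopic frequency ([5], Corollary 5.2).

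*The house-of-cards model.* Let $w_t(x,y)=\gamma_\theta f(x)$ and $\delta=0$, where $f$ is a fixed bounded function with mean $0$ and variance $1$. Then $\kappa=2\gamma_\theta^2$. Selection is invisible when $\gamma_\theta=o(\theta^{3/4})$. When $\gamma_\theta\sim\gamma\theta^{3/4}$, the distance from neutrality tends to $2\Phi(\sqrt2\gamma^2)-1$.

*Fluctuating selection.* Let the fitness of each allele switch between $\pm\sigma$, independently of the other alleles, with autocovariance $\sigma^2e^{-\lambda r}$. This is a bounded version of the model of Takahata, Ishii and Matsuda [24]. It fits Section 5 when the label $x$ encodes the whole fitness path. Add a heterozygote advantage $\delta$, and suppose that $\sigma^2+\delta=O(\theta^{3/2})$. Then (A) holds and
$$\kappa=\frac{2\sigma^2\theta}{\theta+2\lambda}-\delta.$$
The two forces may each be detectable separately and yet cancel. If $\kappa=o(\theta^{3/2})$, no statistic of the allele frequencies distinguishes the population from a neutral one. This contrasts with the asymptotics at fixed $\theta$ only in scope: the equilibrium is unknown there, while for large $\theta$ it is determined by $\kappa$. For approximations of sampling probabilities on more general fitness landscapes, see [21].

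## REFERENCES

[1] Bakry, D., Gentil, I. and Ledoux, M. (2014). *Analysis and Geometry of Markov Diffusion Operators*. Springer, Cham.

[2] Bogachev, V. I. and Röckner, M. (1995). Regularity of invariant measures on finite and infinite dimensional spaces and applications. *J. Funct. Anal.* **133** 168–223.

[3] Bouleau, N. and Hirsch, F. (1991). *Dirichlet Forms and Analysis on Wiener Space*. de Gruyter, Berlin.

[4] Dawson, D. A. (1978). Geostochastic calculus. *Canad. J. Statist.* **6** 143–168.

[5] Dawson, D. A. and Feng, S. (2006). Asymptotic behavior of the Poisson–Dirichlet distribution for large mutation rate. *Ann. Appl. Probab.* **16** 562–582.

[6] Dawson, D. A. and Feng, S. (2016). Large deviations for homozygosity. *Electron. Commun. Probab.* **21**.

[7] Donnelly, P. and Kurtz, T. G. (1996). A countable representation of the Fleming–Viot measure-valued diffusion. *Ann. Probab.* **24** 698–742.

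[8] Donsker, M. D. and Varadhan, S. R. S. (1975). Asymptotic evaluation of certain Markov process expectations for large time, I. *Comm. Pure Appl. Math.* **28** 1–47.

[9] Ethier, S. N. (1992). Eigenstructure of the infinitely-many-neutral-alleles diffusion model. *J. Appl. Probab.* **29** 487–498.

[10] Ethier, S. N. and Kurtz, T. G. (1981). The infinitely-many-neutral-alleles diffusion model. *Adv. in Appl. Probab.* **13** 429–452.

[11] Ethier, S. N. and Kurtz, T. G. (1993). Fleming–Viot processes in population genetics. *SIAM J. Control Optim.* **31** 345–386.

[12] Ethier, S. N. and Kurtz, T. G. (1994). Convergence to Fleming–Viot processes in the weak atomic topology. *Stochastic Process. Appl.* **54** 1–27.

[13] Feng, S. and Gao, F. (2008). Moderate deviations for Poisson–Dirichlet distribution. *Ann. Appl. Probab.* **18** 1794–1824.

[14] Feng, S., Sun, W., Wang, F.-Y. and Xu, F. (2011). Functional inequalities for the two-parameter extension of the infinitely-many-neutral-alleles diffusion. *J. Funct. Anal.* **260** 399–413.

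[15] Feng, S. and Wang, F.-Y. (2007). A class of infinite-dimensional diffusion processes with connection to population genetics. *J. Appl. Probab.* **44** 938–949.

[16] Gillespie, J. H. (1999). The role of population size in molecular evolution. *Theoret. Popul. Biol.* **55** 145–156.

[17] Griffiths, R. C. (1979). On the distribution of allele frequencies in a diffusion model. *Theoret. Popul. Biol.* **15** 140–158.

[18] Hledík, M., Barton, N. and Tkačik, G. (2022). Accumulation and maintenance of information in evolution. *Proc. Natl. Acad. Sci. USA* **119** e2123152119.

[19] Joyce, P., Krone, S. M. and Kurtz, T. G. (2003). When can one detect overdominant selection in the infinite-alleles model? *Ann. Appl. Probab.* **13** 181–212.

[20] Kingman, J. F. C. (1975). Random discrete distributions. *J. Roy. Statist. Soc. Ser. B* **37** 1–22.

[21] Khromov, P., Malliaris, C. D. and Morozov, A. V. (2016). Generalization of the Ewens sampling formula to arbitrary fitness landscapes. arXiv:1607.07474.

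[22] Stannat, W. (2000). On the validity of the log-Sobolev inequality for symmetric Fleming–Viot operators. *Ann. Probab.* **28** 667–684.

[23] Stein, C. (1986). *Approximate Computation of Expectations*. IMS, Hayward, CA.

[24] Takahata, N., Ishii, K. and Matsuda, H. (1975). Effect of temporal fluctuation of selection coefficient on gene frequency in a population. *Proc. Natl. Acad. Sci. USA* **72** 4541–4545.

[25] Watterson, G. A. (1977). Heterosis or neutrality? *Genetics* **85** 789–814.

[26] Watterson, G. A. (1978). The homozygosity test of neutrality. *Genetics* **88** 405–417.
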